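\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\def\F{{\mathbb{F}}}
\def\Z{{\mathbb{Z}}}
\def\Ind{{\mathbf{1}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A short proof of the Kakeya bound over the integers\\ modulo square-free $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Kakeya set in $(\Z/N\Z)^n$ contains a translate of every line. For square-free $N$, Dhar and Dvir proved that such a set has at least $N^n\prod_{p|N}(2-1/p)^{-n}$ points. We give a short, self-contained proof of the stronger bound $N^n\prod_{p|N}(2-1/p)^{-(n-1)}$. The case of prime $N$ comes from one explicit family of polynomials, and the primes are then combined by double counting.
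\end{abstract}

\section{Introduction}

Let $N=p_1\cdots p_r$ be a product of distinct primes, let $R=\Z/N\Z$ and fix $n\ge 2$. We call $v\in R^n$ a \emph{direction} if it is non-zero modulo each $p_i$. The sets $\{u+tv \mid t\in R\}$, for $u\in R^n$, are the \emph{lines} in direction $v$.

\begin{define}[Kakeya set]
We call $S\subseteq R^n$ a Kakeya set if every direction is the direction of some line contained in $S$.
\end{define}

For prime $N$ this is the setting of Wolff's finite field Kakeya problem \cite{Wol99}, which Dvir \cite{Dvi09} solved by the polynomial method. Polynomials vanishing to high order gave better constants, first in \cite{SS08} and then in \cite{DKSS13}, where the bound $p^n/(2-1/p)^n$ was obtained for Kakeya sets in $\F_p^n$. Bukh and Chao \cite{BC21} lowered the exponent in the denominator to $n-1$. For general moduli, Hickman and Wright \cite{HW18} proposed the following.

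\begin{conjecture}[Kakeya set conjecture over $\Z/N\Z$]\label{conj}
Kakeya sets in $(\Z/N\Z)^n$ have at least $C_{n,\eps}N^{n-\eps}$ points for every $\eps>0$, where $C_{n,\eps}>0$ does not depend on $N$.
\end{conjecture}

The square-free case was settled by Dhar and Dvir, with an explicit constant.

\begin{thm}[\cite{DD21}]\label{thm:DD}
If $N=p_1\cdots p_r$ is square-free and $S\subseteq(\Z/N\Z)^n$ is a Kakeya set, then
$$|S|\ge \frac{N^n}{\prod_{i=1}^r(2-1/p_i)^{n}}.$$
\end{thm}

This gives Conjecture~\ref{conj} for square-free $N$, because $2^n\le p^\eps$ for all but finitely many primes $p$. The proof in \cite{DD21} (see also the exposition \cite{Gre21}) starts from the theorem of \cite{DKSS13}. It recasts the proof of that theorem in terms of decoding matrices, bounds the rank of their Kronecker products with indicator vectors of lines, and recovers the losses by passing to Cartesian powers of $S$. Later, Arsovski \cite{Ars24} proved the conjecture for prime powers, and Dhar proved it for all $N$ \cite{Dha24} and then established its maximal function version \cite{Dha22}. Both of Dhar's proofs again combine the primes through ranks of tensor products, and for square-free $N$ their constants are weaker than that of Theorem~\ref{thm:DD}.

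We give a much shorter proof of Theorem~\ref{thm:DD}. It uses only Fermat's little theorem, the Chinese remainder theorem, the bound on the number of roots of a univariate polynomial, and a count of linear equations. In particular, it assumes neither the finite field Kakeya theorem nor any form of the Schwartz--Zippel lemma. The argument applies to arbitrary sets, and to state it we write the points of $R^n$ as $(x,t)$ with $x\in R^{n-1}$ and $t\in R$.

\begin{define}[Slopes of a set]
Let $R$ be a finite commutative ring. For $a,b\in R^{n-1}$, we call $L(a,b)=\{(a+tb,t)\mid t\in R\}$ a line of \emph{slope} $b$. For $E\subseteq R^n$ we put
$$D(E)=\{b\in R^{n-1}\mid L(a,b)\subseteq E \text{ for some } a\in R^{n-1}\}.$$
\end{define}

\begin{thm}[Slope bound for square-free $N$]\label{thm:main}
Let $N=p_1\cdots p_r$ be square-free. For every $E\subseteq(\Z/N\Z)^n$,
$$|E|\ge \frac{N\,|D(E)|}{\prod_{i=1}^r(2-1/p_i)^{n-1}}.$$
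In particular, a Kakeya set in $(\Z/N\Z)^n$ has at least $N^n/\prod_{i=1}^r(2-1/p_i)^{n-1}$ points.
\end{thm}

This improves Theorem~\ref{thm:DD} by the factor $\prod_i(2-1/p_i)$, and there is little room for more. There are Kakeya sets in $\F_p^n$ of size $p^n/2^{n-1}+O_n(p^{n-1})$ \cite{SS08}. Their products, the examples used in \cite{DD21}, match Theorem~\ref{thm:main} up to a factor of $\prod_i(1+O_n(1/p_i))$. We have not found the exponent $n-1$ for composite $N$ in the literature. (We have left out $n=1$, where the only Kakeya set is $R$ itself.)

\subsection{Overview of the proof}

The proof has two steps. The second explains why we count slopes, so we describe it first. Suppose $N=pq$ and view a Kakeya set as a subset of $\F_p^n\times\F_q^n$. Its fibers over the points of $\F_q^n$ need not be Kakeya sets, as each may contain lines of only a few slopes. However, a lower bound that is \emph{linear} in the number of slopes can be summed over the fibers. After exchanging the order of summation, the same bound can be used again in $\F_q^n$, and nothing is lost.

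The first step is to prove such a linear bound in $\F_p^n$. Choose in $E$ one line $L(a_b,b)$ for each slope $b\in D(E)$, and attach to it the polynomials
$$t^e\prod_{i=1}^{n-1}\bigl(1-(y_i/t)^{p-1}\bigr),\qquad y=x-a_b-tb,\qquad e\ge (p-1)(n-1).$$
Such a polynomial restricts to $t^e$ on its own line. By Fermat's little theorem, it has degree less than $e$ on every line of another slope. Hence a non-trivial combination of these polynomials, all with $e<pn$, restricts on one of the lines to a non-zero polynomial of degree less than $pn$. It therefore cannot vanish to order $n$ at every point of $E$. There are at least $p$ choices of $e$, so counting equations gives $\binom{2n-1}{n}|E|\ge p\,|D(E)|$. This is already enough for Conjecture~\ref{conj} in the square-free case. To get the stated constant, we do the same with the Taylor coefficients transverse to each line.

Several ingredients come from earlier work. The count of vanishing conditions, Lemma~\ref{lem:line} and the ratio $2-1/p$ belong to the method of multiplicities \cite{SS08,DKSS13}. Using only the directions $(b,1)$, and letting the last variable play a special role, follows \cite{BC21}. Finite field bounds that are linear in the number of directions were first proved by Ellenberg, Oberlin and Tao \cite{EOT10}. The closest result to our first step is due to Dhar \cite{Dha22}, building on \cite{DD22}. He obtains such a bound with constant $(2-1/p)^{-n}$, using monomials adapted to the set of directions. These are found by a probabilistic argument together with the Schwartz--Zippel lemma. He also remarks that his argument can be combined with \cite{BC21} to save the last factor of $2$. What is new in our first step is thus its proof, in which explicit polynomials of Hermite interpolation type replace those tools and the line-dependent vanishing conditions of \cite{BC21}. The second step is the familiar Fubini argument for product inequalities. It keeps from \cite{DD21,Dha24} the idea of fixing the direction modulo one prime and finding a Kakeya set over the others, and it replaces their rank computations.

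\subsection{Organization}
Section~\ref{sec:prime} proves Theorem~\ref{thm:main} for prime $N$. Section~\ref{sec:squarefree} passes to products of primes and completes the proof.

\section{The case of prime $N$}\label{sec:prime}

We work with polynomials $f(x,t)$ over $\F_p$, where $x=(x_1,\dots,x_{n-1})$. For $j\in\Z_{\ge0}^{n-1}$ and variables $z=(z_1,\dots,z_{n-1})$ we write $|j|=\sum_i j_i$ and $z^j=\prod_i z_i^{j_i}$.

\begin{define}[Order of vanishing]
We say that $f$ vanishes to order $m$ at $u\in\F_p^n$ if $f(u+w)$, as a polynomial in $w=(w_1,\dots,w_n)$, has no monomial of degree less than $m$.
\end{define}

This amounts to $\binom{m+n-1}{n}$ homogeneous linear equations on $f$, one for each such monomial.

\begin{lem}[Vanishing along a line]\label{lem:line}
Suppose that $f$ vanishes to order $m$ at every point of $L(a,b)$, and let $|j|<m$. Let $h(t)$ be the coefficient of $z^j$ in $f(a+tb+z,t)$. Then $h=0$ or $\deg h\ge p(m-|j|)$.
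\end{lem}
\begin{proof}
Fix $s\in\F_p$ and let $u=(a+sb,s)$. Substituting the linear forms $w=(\tau b+z,\tau)$ in $f(u+w)$ gives a polynomial in $(z,\tau)$ with no monomial of degree less than $m$. Its coefficient of $z^j$ is $h(s+\tau)$, which is therefore divisible by $\tau^{m-|j|}$. So each of the $p$ elements $s$ is a root of $h$ of multiplicity at least $m-|j|$.
\end{proof}

\begin{thm}[Slope bound in $\F_p^n$]\label{thm:prime}
For every prime $p$ and every $E\subseteq\F_p^n$,
$$|E|\ge \frac{p\,|D(E)|}{(2-1/p)^{n-1}}.$$
\end{thm}
\begin{proof}
For each $b\in D(E)$ fix $a_b$ with $L(a_b,b)\subseteq E$. Let $k$ be a positive multiple of $p$ and put $m=(2-1/p)k+n$. Let $I$ be the finite set of pairs $(j,e)\in\Z_{\ge0}^{n-1}\times\Z_{\ge 0}$ with
\begin{equation}\label{eq:range}
(p-1)(|j|+n-1)\le e<p(m-|j|).
\end{equation}
For $b\in D(E)$ and $(j,e)\in I$ define
\begin{equation}\label{eq:F}
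F_{b,j,e}(x,t)=t^e\prod_{i=1}^{n-1}y_i^{j_i}\bigl(1-(y_i/t)^{p-1}\bigr)^{j_i+1},\qquad\text{where } y=x-a_b-tb.
\end{equation}
By the first inequality in \eqref{eq:range}, the factor $t^e$ clears all denominators, so $F_{b,j,e}$ is a polynomial.

\begin{claim}[Leading terms]\label{claim:leading}
For all $b,b'\in D(E)$ and $(j,e)\in I$,
$$F_{b,j,e}(a_{b'}+tb'+z,\,t)=\Ind_{b=b'}\cdot z^jt^e+(\text{terms of degree less than $e$ in $t$}).$$
\end{claim}
\begin{proof}
After the substitution we have $y=(b'-b)t+v$, where $v=a_{b'}-a_b+z$ does not involve $t$. Expand the $i$th factor of the product in \eqref{eq:F} in powers of $t$.
\begin{itemize}
\item If $b'_i=b_i$ then $y_i=v_i$, and the factor is $v_i^{j_i}$ plus terms with negative powers of $t$.
\item If $b'_i\ne b_i$ then $(b'_i-b_i)^{p-1}=1$, so $1-(y_i/t)^{p-1}$ has degree at most $-1$ in $t$. The factor then has degree at most $j_i-(j_i+1)=-1$.
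\end{itemize}
Hence for $b\ne b'$ the product contains only negative powers of $t$. For $b=b'$ we have $v=z$, and the product is $z^j$ plus terms with negative powers of $t$.
\end{proof}

Consider a combination $f=\sum\lambda_{b,j,e}F_{b,j,e}$ whose coefficients are not all zero. Among the triples with $\lambda_{b,j,e}\neq0$, pick one with $e$ as large as possible. By Claim~\ref{claim:leading}, the coefficient of $z^j$ in $f(a_b+tb+z,t)$ is $\lambda_{b,j,e}t^e$ plus lower powers of $t$. This is a non-zero polynomial of degree $e<p(m-|j|)$. By Lemma~\ref{lem:line}, $f$ does not vanish to order $m$ at every point of $L(a_b,b)\subseteq E$.

Thus the linear system in the unknowns $\lambda_{b,j,e}$ which asks $f$ to vanish to order $m$ on $E$ has only the zero solution. It must have at least as many equations as unknowns, that is,
$$|E|\binom{m+n-1}{n}\ge |D(E)|\cdot|I|.$$
It remains to count $I$. Since $pm=(2p-1)k+pn$, each $j$ with $|j|<k$ satisfies \eqref{eq:range} for at least $(2p-1)(k-|j|)$ values of $e$. The sum of $k-|j|$ over these $j$ counts the monomials of degree less than $k$ in $n$ variables. Therefore
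$$|E|\binom{m+n-1}{n}\ge (2p-1)\,|D(E)|\binom{k+n-1}{n}.$$
As $k\to\infty$, the ratio of the two binomial coefficients tends to $(2-1/p)^n$. This gives $(2-1/p)^n|E|\ge(2p-1)|D(E)|$, and we divide by $(2-1/p)^n$.
\end{proof}

\section{The case of square-free $N$}\label{sec:squarefree}

\begin{lem}[Slope bounds multiply]\label{lem:product}
Let $R$ and $R'$ be finite commutative rings and let $c,c'>0$. Suppose that $|A|\ge c\,|D(A)|$ for all $A\subseteq R^n$, and that $|A'|\ge c'\,|D(A')|$ for all $A'\subseteq (R')^n$. Then $|E|\ge cc'\,|D(E)|$ for all $E\subseteq(R\times R')^n$.
\end{lem}
\begin{proof}
Identify $(R\times R')^n$ with $R^n\times(R')^n$, and similarly for slopes. The two components of a parameter in $R\times R'$ vary independently, so a line of slope $(b,b')$ is a product $L(a,b)\times L(a',b')$. For $u'\in(R')^n$ and $b\in R^{n-1}$ let
$$E_{u'}=\{u\in R^n\mid (u,u')\in E\},\qquad T_b=\{u'\in(R')^n\mid b\in D(E_{u'})\}.$$
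If $L(a,b)\times L(a',b')\subseteq E$, then $L(a,b)\subseteq E_{u'}$ for each $u'\in L(a',b')$, and so $L(a',b')\subseteq T_b$. Thus $(b,b')\in D(E)$ implies $b'\in D(T_b)$. Counting the pairs $(b,u')$ with $b\in D(E_{u'})$ in two ways, we get
\[
|E|=\sum_{u'}|E_{u'}|\ge c\sum_{u'}|D(E_{u'})|=c\sum_b|T_b|\ge cc'\sum_b|D(T_b)|\ge cc'\,|D(E)|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We recall the statement.

\begin{mainthm}
Let $N=p_1\cdots p_r$ be square-free. For every $E\subseteq(\Z/N\Z)^n$,
$$|E|\ge \frac{N\,|D(E)|}{\prod_{i=1}^r(2-1/p_i)^{n-1}}.$$
In particular, a Kakeya set in $(\Z/N\Z)^n$ has at least $N^n/\prod_{i=1}^r(2-1/p_i)^{n-1}$ points.
\end{mainthm}
\begin{proof}
The Chinese remainder theorem gives $\Z/N\Z\cong\F_{p_1}\times\cdots\times\F_{p_r}$. The first assertion follows from Theorem~\ref{thm:prime} and $r-1$ applications of Lemma~\ref{lem:product}.

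Now let $S$ be a Kakeya set. For each $b\in(\Z/N\Z)^{n-1}$ the vector $(b,1)$ is a direction, so $S$ contains a line $\{(a,s)+t(b,1)\mid t\in\Z/N\Z\}=L(a-sb,b)$. Hence $|D(S)|=N^{n-1}$, and the second assertion follows from the first.
\end{proof}

\begin{thebibliography}{DKSS13}

\bibitem[Ars24]{Ars24}
Bodan Arsovski.
\newblock The $p$-adic Kakeya conjecture.
\newblock {\em Journal of the American Mathematical Society}, 37(1):69--80, 2024.

\bibitem[BC21]{BC21}
Boris Bukh and Ting-Wei Chao.
\newblock Sharp density bounds on the finite field Kakeya problem.
\newblock {\em Discrete Analysis}, Paper No.~26, 2021. arXiv:2108.00074.

\bibitem[DD21]{DD21}
Manik Dhar and Zeev Dvir.
\newblock Proof of the Kakeya set conjecture over rings of integers modulo square-free $N$.
\newblock {\em Combinatorial Theory}, 1, Paper No.~4, 2021. arXiv:2011.11225.

\bibitem[DD22]{DD22}
Manik Dhar and Zeev Dvir.
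\newblock Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds.
\newblock In {\em 63rd IEEE Symposium on Foundations of Computer Science (FOCS)}, 2022.

\bibitem[Dha22]{Dha22}
Manik Dhar.
\newblock Maximal and $(m,\epsilon)$-Kakeya bounds over $\Z/N\Z$ for general $N$.
\newblock arXiv:2209.11443, 2022.

\bibitem[Dha24]{Dha24}
Manik Dhar.
\newblock The Kakeya set conjecture over $\Z/N\Z$ for general $N$.
\newblock {\em Advances in Combinatorics}, Paper No.~2, 2024. arXiv:2110.14889.

\bibitem[DKSS13]{DKSS13}
Zeev Dvir, Swastik Kopparty, Shubhangi Saraf, and Madhu Sudan.
\newblock Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.
\newblock {\em SIAM Journal on Computing}, 42(6):2305--2328, 2013.

\bibitem[Dvi09]{Dvi09}
Zeev Dvir.
\newblock On the size of Kakeya sets in finite fields.
\newblock {\em Journal of the American Mathematical Society}, 22(4):1093--1097, 2009.

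\bibitem[EOT10]{EOT10}
Jordan~S. Ellenberg, Richard Oberlin, and Terence Tao.
\newblock The Kakeya set and maximal conjectures for algebraic varieties over finite fields.
\newblock {\em Mathematika}, 56(1):1--25, 2010.

\bibitem[Gre21]{Gre21}
John Green.
\newblock Discrete analogues of the Kakeya set conjecture: The cases of finite fields and $\Z/N\Z$ for square-free $N$.
\newblock Notes, University of Edinburgh, 2021.

\bibitem[HW18]{HW18}
Jonathan Hickman and James Wright.
\newblock The Fourier restriction and Kakeya problems over rings of integers modulo $N$.
\newblock {\em Discrete Analysis}, Paper No.~11, 2018.

\bibitem[SS08]{SS08}
Shubhangi Saraf and Madhu Sudan.
\newblock An improved lower bound on the size of Kakeya sets over finite fields.
\newblock {\em Analysis \& PDE}, 1(3):375--379, 2008.

\bibitem[Wol99]{Wol99}
Thomas Wolff.
\newblock Recent work connected with the Kakeya problem.
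\newblock In {\em Prospects in Mathematics (Princeton, NJ, 1996)}, pages 129--162. American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
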